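\documentclass[11pt]{article}

\usepackage{booktabs}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Downstream Fairness for One, Two, and Many Employers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-stage model of Kannan, Roth and Ziani, in which a college admits students from two groups using a noisy exam, and a Bayesian employer hires graduates using noisy grades. They showed that for distinct Gaussian priors, monotone admission rules can neither give equal opportunity nor make hiring group blind over a whole interval of hiring costs. They conjectured that equal opportunity is impossible even for one cost. We find exactly where impossibility begins. Equal opportunity cannot hold at \emph{two} costs, under any admission rules, monotone or not. At \emph{one} cost the conjecture is false: equal opportunity is achievable if and only if grades are at least as noisy as the exam or the prior variances differ. We extend this criterion to arbitrary priors. For $k$ groups, we show that a grade variance of $k-1$ times the exam variance always suffices, and is in general necessary. Group blind hiring behaves differently. Monotone rules achieve it on a bounded set of costs if and only if that set is finite. Threshold rules achieve it at no more than three costs, and three is best possible.
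\end{abstract}

\section{Introduction}

A college decides whom to admit, but not who is later hired. An employer who understands the admission policy treats a degree as evidence, and combines it with grades and with prior beliefs about each demographic group. Any change in admissions therefore also moves the grade that the employer demands. Kannan, Roth and Ziani \cite{KRZ}, henceforth KRZ, asked whether a college can use this influence to reach either of two goals:
\begin{enumerate}
\item \textbf{Equal opportunity}: two applicants of the same ability have the same chance of being admitted and then hired, whatever their groups.
\item \textbf{Irrelevance of Group Membership (IGM)}: the employer chooses to demand the same grade from every group.
\end{enumerate}

Their main theorems say that, with informative grades, neither goal can hold for all hiring costs in an interval. The proofs differentiate along that interval, so they do not apply to a college that faces finitely many employers. For a single employer, KRZ showed that IGM is achievable and conjectured that equal opportunity is not. In this paper, we settle the conjecture and determine how many employers each goal can accommodate.

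\subsection{Limitations of our Model}

We keep the assumptions of KRZ on signals and incentives. Exam and grade noise are Gaussian and do not depend on the group, college does not change ability, and employers maximize expected profit. Both goals are required to hold exactly. There is no constraint on class size, and the step rules that we construct in Theorems~\ref{thm:both} and~\ref{thm:finite} may admit very few students. Our positive results mark the limits of impossibility, and are not policy recommendations.

\subsection{Our Model and Results}

Exam noise has variance $1$ and grade noise has variance $\gamma^2\in(0,\infty)$. Suppose first that the two groups have distinct priors $\mathcal N(\mu_i,\sigma_i^2)$, and let $\Delta=|\sigma_1^{-2}-\sigma_2^{-2}|$. Table~\ref{tab} summarizes our results.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
 & Threshold rules & Monotone rules & Arbitrary rules\\
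\midrule
Equal opportunity, one cost $C$ & iff $\gamma=1$ or $C\in J$ & iff $\gamma\ge1$ or $\Delta>0$ & iff $\gamma\ge1$ or $\Delta>0$\\
Equal opportunity, two costs & never & never & never\\
\midrule
IGM, $0<\Delta<1$ & at most $3$ costs & exactly the finite sets & every set\\
IGM, $\Delta=0$ & at most $1$ cost & exactly the finite sets & every set\\
IGM, $\Delta\ge1$ & at most $1$ cost & exactly the finite sets & exactly the finite sets\\
\bottomrule
\end{tabular}
\caption{What is achievable for distinct Gaussian priors. The IGM rows concern bounded sets of costs, and the bounds $3$ and $1$ are attained. The set $J$ is empty if $\Delta=0$ and is a bounded interval otherwise.}
\label{tab}
\end{table}

First, we strengthen the impossibility theorem for equal opportunity from an interval of costs to any two costs, and we remove monotonicity (Theorem~\ref{thm:two}). Two is optimal, because the conjecture of KRZ fails for every pair of priors and every cost. The college can set $\gamma=1$ and arrange that each group's admission threshold equals the \emph{other} group's hiring threshold. A randomized version works for all $\gamma\ge1$. For $\gamma<1$, we show by a complex-analytic argument that equal opportunity forces the two groups to have the same admission rule. This leads to a complete answer for one cost (Theorem~\ref{thm:single}).

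Next, we show that IGM has no two-cost obstruction. Monotone rules can satisfy any finite set of employers, but no infinite set whose costs are bounded below (Theorem~\ref{thm:finite}). We also find the exact limits for threshold rules and for non-monotone rules (Theorems~\ref{thm:three} and~\ref{thm:nonmono}).

Finally, much of this does not need Gaussian priors. We characterize equal opportunity at one cost for arbitrary priors, and show that it fails on every interval of costs for any two distinct priors. For $k$ groups, equal opportunity at one cost is achievable for all priors if and only if $\gamma^2\ge k-1$ (Corollary~\ref{cor:k}).

\subsection{Related Work}

The closest work is \cite{KRZ}, from which we take the model and the definitions; see also the survey \cite{ZL}. We know of no later improvement of its theorems. Its Appendix~B treats one cost, threshold rules and equal prior variances. There KRZ rule out $\gamma\ne1$, and observe that for $\gamma=1$ equal opportunity amounts to exchanging admission and hiring thresholds between the groups. The exchange condition is thus theirs. They conjectured that it cannot in general be met, and we show that it always can. Their reduction of equal opportunity to IGM on an interval is the model for our two-cost reduction.

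The model belongs to the theory of statistical discrimination begun by Phelps \cite{Phelps}. The goals are related to the criteria of \cite{HPS,Chou,KMR} for a single classifier. Fairness in multi-stage selection is studied in \cite{Bower,Emel,DIJ,BSV}. In those papers the later stages are designed or constrained, whereas here the employer responds freely to the college.

Our tools are classical. Lemma~\ref{lem:turn} is a variation diminishing statement of the kind found in total positivity \cite{Karlin}. Versions with one turning point appear in \cite{YT,KVZ}. We claim no novelty for it, and include a proof based on P\'olya's Wronskian criterion \cite{Polya}. The last step of Lemma~\ref{lem:precise} is a uniqueness argument of Carlson's type.

\section{Model}

There are $k$ groups, with $k=2$ unless stated otherwise. A student in group $i$ has a type $T\sim P_i$, where the priors $P_i$ are distinct probability measures on $\reals$. Let $I_i$ be the interior of the convex hull of the support of $P_i$. All hiring costs are taken in $I=\bigcap_i I_i$. For a cost outside $I$, grades would play no role in hiring from some group. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

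The student's exam score is $S=T+X$ and her grade is $G=T+Y$. Here $X\sim\mathcal N(0,1)$, $Y\sim\mathcal N(0,\gamma^2)$ and $T$ are independent. Put $\tau=1/\gamma^2$. An \emph{admission rule} is a measurable function $A_i:\reals\to[0,1]$ that is not almost everywhere zero, and we identify rules that agree almost everywhere. A student with score $s$ is admitted with probability $A_i(s)$, so a student of type $t$ is admitted with probability
\begin{equation}\label{eq:x}
x_i(t)=\int A_i(s)\phi(s-t)\,ds=e^{-t^2/2}\int A_i(s)\phi(s)e^{st}\,ds>0 .
\end{equation}
By uniqueness of Laplace transforms, $x_i$ determines $A_i$. A rule is \emph{monotone} if it is non-decreasing. A \emph{threshold rule} is $\ind\{s\ge\beta\}$ with $\beta\in\reals$, and has $x_i(t)=\Phi(t-\beta)$. An \emph{$n$-step rule} is a convex combination of at most $n$ threshold rules, and is therefore monotone.

The employer's posterior for a graduate of group $i$ with grade $g$ is proportional to
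\[
x_i(t)\,e^{\tau gt-\tau t^2/2}\,P_i(dt).
\]
Let $Z_i(g)$ be the total mass of this measure, and let $e_i(g)$ be the posterior mean. An employer with cost $C$ hires exactly when $e_i(g)\ge C$.

\begin{definition}[Equal opportunity]
Equal opportunity holds at $C$ if, for every $t\in\reals$, the probability that a student of type $t$ is admitted and hired is the same in all groups.
\end{definition}

\begin{definition}[IGM and strong IGM]
IGM holds at $C$ if the set $\{g:e_i(g)\ge C\}$ is the same in all groups. Strong IGM (sIGM) holds if the measures $x_iP_i$ are proportional, so that the employer's posteriors coincide at every grade.
\end{definition}

For Gaussian priors $P_i=\mathcal N(\mu_i,\sigma_i^2)$ we have $I=\reals$, and we use the notation
\[
p_i=\sigma_i^{-2},\qquad b_i=p_i\mu_i,\qquad a_i=p_i+\tau,\qquad \theta_i(g)=b_i+\tau g,\qquad \Delta=|p_1-p_2| .
\]

\section{Inference Preliminaries}

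\subsection{Preliminaries on Gaussians and Convexity}

Let $H(z)=\phi(z)/(1-\Phi(z))$ be the normal hazard rate, so that $\frac{d}{dt}\log\Phi(t-\beta)=H(\beta-t)$. We use the following known facts. We have $H'=H(H-z)$. Also $H(z)\to0$ as $z\to-\infty$, and $H(z)-z\to0$ as $z\to+\infty$. Finally, $0<H'<1$ and $H''>0$ on $\reals$ \cite{Sampford}, so $H'$ increases from $0$ to $1$. We also use the comparison of tails
\begin{equation}\label{eq:tail}
1-\Phi\Big(\frac{t-g}{\gamma}\Big)=o\Big(1-\Phi\Big(\frac{t-g'}{\gamma'}\Big)\Big)\quad(t\to+\infty)
\qquad\text{if $\gamma<\gamma'$, or if $\gamma=\gamma'$ and $g<g'$.}
\end{equation}

\begin{claim}\label{clm:H}
For every $d\ne0$, the function $z\mapsto H''(z+d)-H''(z)$ has exactly one real zero.
\end{claim}
\begin{proof}
See Appendix~\ref{app:H}.
\end{proof}

\begin{claim}\label{clm:zeros}
The complex zeros of the entire function $\Phi$ are simple, and no two of them have the same imaginary part.
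\end{claim}
\begin{proof}
See Appendix~\ref{app:zeros}.
\end{proof}

\begin{claim}\label{clm:convex}
Let $f:\reals\to\reals^n$ be such that $c\cdot f$ takes a negative value for every $c\ne0$. If $f^M\to f$ pointwise as $M\to\infty$, then for all large $M$ the origin is a convex combination of at most $n+1$ values of $f^M$. In particular, this holds for $f$ itself.
\end{claim}
\begin{proof}
By compactness of the unit sphere, there are a finite set $B$ and an $\epsilon>0$ with $\min_{y\in B}c\cdot f(y)\le-\epsilon$ for all unit vectors $c$. For large $M$ we then have $\min_{y\in B}c\cdot f^M(y)<0$ for all such $c$. So no hyperplane separates the origin from the convex hull of $f^M(B)$, and the hull contains the origin. Now apply Carath\'eodory's theorem.
\end{proof}

\subsection{The Employer's Hiring Threshold}

\begin{lemma}\label{lem:basic}
For any measurable $x_i:\reals\to(0,1]$, the function $e_i=Z_i'/(\tau Z_i)$ is a real-analytic, strictly increasing bijection from $\reals$ to $I_i$. Multiplying $x_i$ by a positive non-decreasing function does not lower $e_i$.
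\end{lemma}
\begin{proof}
The factor $e^{-\tau t^2/2}$ makes $Z_i$ entire. Differentiation shows that $e_i'$ is $\tau$ times the posterior variance, which is positive. Clearly $e_i(g)\in I_i$. For $c\in I_i$, the prior has mass on both sides of $c$. Hence $\int(t-c)e^{\tau g(t-c)}x_i(t)e^{-\tau t^2/2}P_i(dt)\to\pm\infty$ as $g\to\pm\infty$, and $e_i$ takes the value $c$. The last assertion holds because $T$ has non-negative covariance with any non-decreasing function of $T$.
\end{proof}

Define the \emph{hiring threshold} $g_i^*(C)=e_i^{-1}(C)$. IGM holds at $C$ if and only if the hiring thresholds agree. Equal opportunity holds at $C$ if and only if the function
\begin{equation}\label{eq:EO}
t\mapsto x_i(t)\,\Phi\Big(\frac{t-g_i^*(C)}{\gamma}\Big)\quad\text{does not depend on $i$.}
\end{equation}
The next claim is immediate from \eqref{eq:EO}.

\begin{claim}\label{clm:same}
Under equal opportunity at $C$, two groups have the same hiring threshold if and only if they have the same admission rule. A common rule that gives IGM at $C$ also gives equal opportunity at $C$.
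\end{claim}

Write $Z_i(g;\beta)$ and $e_i(g;\beta)$ for the quantities under the threshold rule $\beta$. Write $\bar e_i(g)$ for the posterior mean when everyone is admitted. For Gaussian priors, $\bar e_i=\theta_i/a_i$, and \cite[Lemma~1]{KRZ} reads
\begin{equation}\label{eq:closed}
e_i(g;\beta)=\frac{\theta_i(g)}{a_i}+\frac1{\omega_i}H\Big(\frac{a_i\beta-\theta_i(g)}{\omega_i}\Big),\qquad \omega_i=\sqrt{a_i(a_i+1)} .
\end{equation}

\begin{lemma}\label{lem:limits}
For every prior, $e_i(g;\beta)\to\bar e_i(g)$ as $\beta\to-\infty$. If the support of $P_i$ is unbounded above, then $e_i(g;\beta)\to+\infty$ as $\beta\to+\infty$.
\end{lemma}
\begin{proof}
The first limit follows from dominated convergence. For the second, fix $c$. The ratio $\Phi(t-\beta)/\Phi(c-\beta)=\exp\int_c^tH(\beta-s)\,ds$ is at most $1$ for $t\le c$, and increases to infinity with $\beta$ for $t>c$. By monotone convergence, $e_i(g;\beta)>c$ for all large $\beta$.
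\end{proof}

\subsection{Crossings of the Posterior Means}

The costs at which IGM holds correspond one-to-one to the grades at which $e_1=e_2$. We give two bounds on this set.

\begin{lemma}\label{lem:accum}
If IGM holds on a set of costs with an accumulation point in $I$, then sIGM holds.
\end{lemma}
\begin{proof}
The zeros of the analytic function $e_1-e_2$ accumulate, so $e_1\equiv e_2$. Hence $Z_1/Z_2$ is constant. Uniqueness of Laplace transforms shows that $x_1P_1$ and $x_2P_2$ are proportional.
\end{proof}

Say that a continuous function has \emph{at most $n$ turning points} if $\reals$ can be cut into at most $n+1$ intervals, on each of which the function is strictly monotone.

\begin{lemma}\label{lem:turn}
Suppose the priors have positive densities $f_1,f_2$, and $r=x_1f_1/(x_2f_2)$ has at most $n$ turning points. Then IGM holds at no more than $n$ costs.
\end{lemma}
\begin{proof}
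See Appendix~\ref{app:turn}.
\end{proof}

\section{When One Employer Allows Both Goals}

In this section, we determine when equal opportunity and IGM can hold together at a given cost $C$. Define
\[
u_i(y)=\int(t-C)\,e^{yt-(1+\tau)t^2/2}\,P_i(dt).
\]
Up to a positive factor common to both groups, $u_i(s+\tau g)$ is the density of the profit available from group $i$ applicants with score $s$ and grade $g$. The function $u_i$ is analytic. By Lemma~\ref{lem:basic}, applied with $x_i(t)=e^{-t^2/2}$, it is negative near $-\infty$ and positive near $+\infty$. By \eqref{eq:x} and Fubini's theorem,
\begin{equation}\label{eq:profit}
Z_i(g)\big(e_i(g)-C\big)=\int A_i(s)\,\phi(s)\,u_i(s+\tau g)\,ds .
\end{equation}
In particular, the left side is linear in the admission rule.

\begin{definition}[Ordered groups]
The groups are \emph{ordered at $C$} if, for some $c>0$, the function $u_1-cu_2$ is not identically zero and does not change sign.
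\end{definition}

\begin{claim}\label{clm:ordered}
Groups with Gaussian priors are ordered at $C$ if and only if $\sigma_1=\sigma_2$.
\end{claim}
\begin{proof}
If $\sigma_1=\sigma_2$, then $r=dP_1/dP_2$ is strictly monotone. Take $c=r(C)$. Then $(t-C)(r(t)-c)$ has a constant strict sign for $t\neq C$, so $u_1-cu_2$ has that sign everywhere. Now suppose that $a_1<a_2$. For constants $K_i>0$,
\[
u_i(y)=K_i\,\big(y+b_i-(a_i+1)C\big)\exp\Big(\frac{(y+b_i)^2}{2(a_i+1)}\Big).
\]
Thus $u_2/u_1\to0$ at $\pm\infty$, and $u_1-cu_2$ takes both signs for every $c$.
\end{proof}

\begin{theorem}\label{thm:both}
For arbitrary priors, any $\gamma$ and any $C\in I$, the following are equivalent:
\begin{enumerate}
\item[(i)] some pair of rules gives both equal opportunity and IGM at $C$;
\item[(ii)] a single $3$-step rule, used for both groups, does so;
\item[(iii)] the groups are not ordered at $C$.
\end{enumerate}
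\end{theorem}
\begin{proof}
Clearly (ii) implies (i). Assume (i). By Claim~\ref{clm:same}, the groups share a rule $A$ and a hiring threshold $g$. By \eqref{eq:profit},
\[
\int A(s)\phi(s)\,(u_1-cu_2)(s+\tau g)\,ds=0\qquad\text{for every }c.
\]
If $u_1-cu_2$ is not identically zero, then its zeros are isolated, so it must change sign. This proves (iii).

Assume (iii). If $u_1=cu_2$ for some $c>0$, then \eqref{eq:profit} shows that every common rule gives IGM at $C$, and Claim~\ref{clm:same} gives (ii). Otherwise, every non-trivial combination $c_1u_1+c_2u_2$ takes a negative value. When $c_1c_2<0$ this follows from (iii), and in the other cases it follows from the signs of the $u_i$ near $\pm\infty$.

We now approximate $u_i$ using a high admission threshold and a low grade. Put $g=-M/\tau$ and
\[
u_i^M(y)=\frac{Z_i(g;M+y)\big(e_i(g;M+y)-C\big)}{\Phi(-M-y)}=\int(t-C)\,e^{\psi_M(t)-\tau t^2/2}\,P_i(dt),
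\]
where $\psi_M(t)=\int_0^t\big(H(M+y-s)-M\big)\,ds$. As $M\to\infty$, we have $\psi_M(t)\to yt-t^2/2$. Since $\psi_M$ is concave, $\psi_M(t)\le t\,(H(M+y)-M)\le(|y|+1)|t|$ for large $M$. So $u_i^M(y)\to u_i(y)$ by dominated convergence.

By Claim~\ref{clm:convex}, for large $M$ there are points $y_1,y_2,y_3$ and convex weights $w_l$ with $\sum_lw_lu_i^M(y_l)=0$ for $i=1,2$. Mix the thresholds $M+y_l$ with weights proportional to $w_l/\Phi(-M-y_l)$. By linearity, this rule gives $e_1(g)=e_2(g)=C$. Claim~\ref{clm:same} now gives (ii).
\end{proof}

\section{The Single Threshold Case}

We now ask for equal opportunity alone, at one cost. The answer depends on whether grades are more precise than the exam.

\subsection{Noisy grades always permit equal opportunity}

The idea is to make every student clear the hiring thresholds of \emph{all} the groups. The employer applies one of these thresholds to her real grade. The college applies the others to simulated grades, which it produces by adding noise to her exam score.

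\begin{lemma}\label{lem:noisy}
Consider $k\ge2$ groups with arbitrary priors, and let $C\in I$. If $\gamma^2\ge k-1$, then some monotone rules give equal opportunity at $C$. If $k=2$ and $\gamma=1$, then threshold rules do.
\end{lemma}
\begin{proof}
Fix $\mathbf g=(g_1,\dots,g_k)\in\reals^k$. Let $(W_j)_{j\ne i}$ be a centered Gaussian vector with covariance $\gamma^2\mathrm{Id}-\ind\ind^\top$. This $(k-1)\times(k-1)$ matrix is positive semidefinite, because $\gamma^2\ge k-1$. Define the monotone rule
\[
A_i(s)=\Pr[s+W_j\ge g_j\text{ for all }j\ne i].
\]
If $k=2$ and $\gamma=1$, then $W=0$ and this is a threshold rule. Take $W$ independent of the exam noise $X$. The variables $X+W_j$ are then independent $\mathcal N(0,\gamma^2)$ variables, so
\[
x_i(t)=\prod_{j\ne i}\Phi\Big(\frac{t-g_j}{\gamma}\Big).
\]

Let $R_i(\mathbf g)$ be the hiring threshold of group $i$ under this rule. The posterior mean is continuous in $\mathbf g$ and strictly increasing in the grade, so $R_i$ is continuous. Since $x_i$ is increasing, Lemma~\ref{lem:basic} gives $R_i(\mathbf g)\le\bar g_i:=\bar e_i^{-1}(C)$. Raising $g_j$, for $j\neq i$, multiplies $x_i$ by an increasing function of $t$, because $H$ is increasing. So $R_i$ is non-increasing in every coordinate.

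It follows that $R=(R_1,\dots,R_k)$ maps the non-empty box $\prod_i[R_i(\bar{\mathbf g}),\bar g_i]$ into itself. By Brouwer's theorem it has a fixed point $\mathbf g$. There $g_i^*(C)=g_i$ for all $i$, and the function in \eqref{eq:EO} equals $\prod_{j=1}^k\Phi((t-g_j)/\gamma)$ in every group.
\end{proof}

\subsection{Precise grades force a common rule}

The simulation above needs $\gamma^2\ge k-1$. We show that no other rule can do better. We use the following classical theorem \cite[Chapter~III]{Koosis}. Let $F\not\equiv0$ be holomorphic in the open upper half-plane and continuous on its closure. Suppose that $F$ is bounded on $\reals$, and that $|F(w)|\le Ke^{K|w|}$ for some $K$. Then
\begin{equation}\label{eq:logint}
\int_\reals\frac{\log|F(u)|}{1+u^2}\,du>-\infty .
\end{equation}

\begin{lemma}\label{lem:precise}
Consider any number of groups, with arbitrary priors and arbitrary rules. Suppose equal opportunity holds at $C\in I$, and the hiring thresholds take $m$ distinct values. Then $\gamma^2\ge m-1$.
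\end{lemma}
\begin{proof}
Suppose that $\gamma^2<m-1$. Number the groups so that $1,\dots,m$ have distinct hiring thresholds $g_1,\dots,g_m$, and put $\Phi_j(z)=\Phi((z-g_j)/\gamma)$. Formula \eqref{eq:x} extends each $x_j$ to an entire function. Since $|\phi(s-z)|=\phi(s-\Re z)\,e^{(\Im z)^2/2}$, we have
\begin{equation}\label{eq:growth}
|x_j(z)|\le e^{(\Im z)^2/2}.
\end{equation}
The same bound holds for $\Phi$, which is the function $x$ of a threshold rule.

By \eqref{eq:EO}, $x_1\Phi_1=x_j\Phi_j$ on $\reals$, and hence on $\mathbb C$. By Claim~\ref{clm:zeros}, the functions $\Phi_1,\dots,\Phi_m$ have simple zeros, and no two of them share a zero. So $x_1$ vanishes at every zero of $D=\Phi_2\cdots\Phi_m$, and $h=x_1/D$ is entire. We record three bounds on $h$.

First, $\log|h(z)|\le O(1+|z|^2)$. To see this, let $N^\pm(R,f)$ be the mean of $\log^\pm|f|$ on the circle $|z|=R$. By \eqref{eq:growth}, $N^+(R,x_1)$ and $N^+(R,D)$ are $O(R^2)$. Jensen's formula gives $N^-(R,D)\le N^+(R,D)-\log D(0)$. Therefore $N^+(R,h)=O(1+R^2)$. The Poisson inequality $\log|h(z)|\le3N^+(2|z|,h)$ gives the bound.

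Second, $h$ is bounded on $[0,\infty)$, since there $x_1\le1$ and $D\ge D(0)>0$.

Third, for fixed real $a$ we have $\Phi(a+iy)\sim-\phi(a+iy)/(a+iy)$ as $y\to+\infty$ \cite[\S7.12(i)]{DLMF}. Hence $\log|D(iy)|=(m-1)y^2/(2\gamma^2)+O(\log y)$. Combining this with \eqref{eq:growth} and $\gamma^2<m-1$, we get $\log|h(iy)|\le-cy^2$ for some $c>0$ and all large $y$.

Now let $F(w)=h(\sqrt w)$, where the square root maps the upper half-plane to the first quadrant. The three bounds show that $F$ satisfies the hypotheses of \eqref{eq:logint}, and $F\not\equiv0$ because $x_1>0$ on $\reals$. But $\log|F(-u)|\le-cu$ for all large $u$. So the integral in \eqref{eq:logint} is $-\infty$, a contradiction.
\end{proof}

We can now answer the question left open by KRZ.

\begin{theorem}\label{thm:single}
For two groups with arbitrary priors and $C\in I$, equal opportunity is achievable at $C$ if and only if $\gamma\ge1$ or the groups are not ordered at $C$. Whenever it is achievable, monotone rules achieve it. For Gaussian priors, the condition is that $\gamma\ge1$ or $\sigma_1\ne\sigma_2$.
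\end{theorem}
\begin{proof}
For $\gamma\ge1$, use Lemma~\ref{lem:noisy}. For $\gamma<1$, Lemma~\ref{lem:precise} shows that equal opportunity implies IGM, so Theorem~\ref{thm:both} applies. The Gaussian case follows from Claim~\ref{clm:ordered}.
\end{proof}

\begin{corollary}\label{cor:k}
For $k$ groups, equal opportunity is achievable at any given $C\in I$, whatever the priors, if $\gamma^2\ge k-1$. If the priors are Gaussian with a common variance and distinct means, and $\gamma^2<k-1$, then it is achievable at no cost.
\end{corollary}
\begin{proof}
The first part is Lemma~\ref{lem:noisy}. In the second, any two groups are ordered. By Theorem~\ref{thm:both}, equal opportunity would force $k$ distinct hiring thresholds, contradicting Lemma~\ref{lem:precise}.
\end{proof}

\subsection{Threshold rules}

If the college may not randomize, the answer is narrower. The case $\sigma_1=\sigma_2$, $\gamma\ne1$ of the next theorem is in \cite[Appendix~B]{KRZ}.

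\begin{theorem}\label{thm:thrEO}
For Gaussian priors, threshold rules can achieve equal opportunity at $C$ if and only if $\gamma=1$ or $C\in J$. Here $J=\emptyset$ if $\sigma_1=\sigma_2$. Otherwise $J=[t_0-\delta,t_0)$, where $t_0=(b_2-b_1)/(p_2-p_1)$, and $\delta\in(0,\infty)$ depends only on $\sigma_1,\sigma_2,\gamma$ and is given by \eqref{eq:delta}.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:thrEO}.
\end{proof}

\section{The Multiple Threshold Case}

In this section, one pair of admission rules must serve several employers at once. The two goals now behave very differently.

\subsection{Equal opportunity cannot hold at two costs}

\begin{lemma}\label{lem:rigid}
For arbitrary priors and rules, equal opportunity at two distinct costs in $I$ implies $A_1=A_2$.
\end{lemma}
\begin{proof}
Let the costs be $C<C'$, with hiring thresholds $g_i<g_i'$. Divide \eqref{eq:EO} at $C'$ by \eqref{eq:EO} at $C$. The factor $x_i$ cancels, so the function
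\[
q_i(t)=\frac{\Phi((t-g_i')/\gamma)}{\Phi((t-g_i)/\gamma)}
\]
does not depend on $i$. By \eqref{eq:tail}, $1-q_i(t)\sim1-\Phi((t-g_i')/\gamma)$ as $t\to+\infty$. Using \eqref{eq:tail} again, we get $g_1'=g_2'$. Claim~\ref{clm:same} then gives $A_1=A_2$.
\end{proof}

\begin{theorem}\label{thm:two}
Fix any $\gamma$ and any admission rules, monotone or not. Let $\mathcal C\subseteq I$ be the set of costs at which equal opportunity holds.
\begin{enumerate}
\item[(a)] For distinct Gaussian priors, $|\mathcal C|\le1$.
\item[(b)] If the priors have positive densities whose ratio has at most $n$ turning points, then $|\mathcal C|\le\max(1,n)$.
\item[(c)] For arbitrary distinct priors, $\mathcal C$ has no accumulation point in $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $|\mathcal C|\ge2$. Then $x_1=x_2$ by Lemma~\ref{lem:rigid}, and IGM holds on $\mathcal C$ by Claim~\ref{clm:same}. The function $r$ of Lemma~\ref{lem:turn} is now the ratio of the prior densities, which proves (b). For distinct Gaussians, $\log r$ is a non-constant polynomial of degree at most two, so (b) with $n=1$ gives (a). For (c), an accumulation point would give sIGM by Lemma~\ref{lem:accum}. Since $x_1=x_2>0$, this would mean that $P_1=P_2$.
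\end{proof}

\subsection{IGM can hold at any finite set of costs}

We add the employers one at a time, in increasing order of cost. Each new hiring threshold is placed just above the previous one, and very high exam scores supply the extra degree of freedom.

\begin{lemma}\label{lem:interp}
Consider any number of groups whose priors have supports unbounded above, and any $\gamma$. For any costs $C_1<\dots<C_n$ in $I$, there are $(n+1)$-step rules under which IGM holds at every $C_j$.
\end{lemma}
\begin{proof}
We choose grades $g_1<\dots<g_n$ inductively. Put
\[
F_{ij}(\beta)=Z_i(g_j;\beta)\big(e_i(g_j;\beta)-C_j\big).
\]
We maintain the following property:
\begin{center}
$(*_m)$\quad for each $i$, every non-trivial combination of $F_{i1},\dots,F_{im}$ takes a negative value.
\end{center}
Given $(*_m)$, Claim~\ref{clm:convex} provides for each $i$ a probability measure $\nu_i$, on at most $m+1$ thresholds, with $\int F_{ij}\,d\nu_i=0$ for all $j\le m$. By linearity, the step rule that mixes thresholds according to $\nu_i$ has $e_i(g_j)=C_j$ for all $j\le m$. So $(*_n)$ proves the lemma.

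Choose $g_1$ with $\bar e_i(g_1)<C_1$ for all $i$. By Lemma~\ref{lem:limits}, each $F_{i1}$ takes both signs, which is $(*_1)$.

Now assume $(*_{m-1})$, and take the corresponding measures $\nu_i$. Under their step rules, $e_i(g_{m-1})=C_{m-1}<C_m$. By continuity, we may choose $g_m>g_{m-1}$ with $e_i(g_m)<C_m$ for all $i$. Thus $\int F_{im}\,d\nu_i<0$. Suppose that $\sum_{j\le m}c_jF_{ij}\ge0$ on $\reals$. Integrating against $\nu_i$ gives $c_m\le0$.

Next let $\beta\to+\infty$, and fix $j<m$. By Lemma~\ref{lem:limits}, for large $\beta$,
\[
0<e_i(g_j;\beta)-C_j\le2\big(e_i(g_m;\beta)-C_m\big).
\]
Since $(\log Z_i)'=\tau e_i$ and $e_i$ increases with the grade,
\[
\frac{Z_i(g_j;\beta)}{Z_i(g_m;\beta)}\le\exp\big(-\tau(g_m-g_j)\,e_i(g_j;\beta)\big)\to0 .
\]
So $F_{im}$ is eventually positive and $F_{ij}/F_{im}\to0$, which forces $c_m\ge0$. Hence $c_m=0$, and $(*_{m-1})$ shows that all the $c_j$ vanish. This proves $(*_m)$.
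\end{proof}

\begin{theorem}\label{thm:finite}
Fix distinct Gaussian priors, any $\gamma$, and a set of costs $\mathcal C$ that is bounded below. Monotone rules can achieve IGM at every cost in $\mathcal C$ if and only if $\mathcal C$ is finite.
\end{theorem}
\begin{proof}
Finite sets are covered by Lemma~\ref{lem:interp}. Conversely, let the rules be monotone, so that $x_i(t)$ has a positive limit as $t\to+\infty$. With $N$ standard normal and $V=\theta_i(g)/a_i+N/\sqrt{a_i}$, dominated convergence gives
\[
e_i(g)-\frac{\theta_i(g)}{a_i}=\frac{\E[N\,x_i(V)]}{\sqrt{a_i}\;\E[x_i(V)]}\to0\qquad\text{as }g\to+\infty .
\]
The affine function $\theta_1/a_1-\theta_2/a_2$ is not identically zero, because the priors differ. So $e_1(g)\ne e_2(g)$ for all large $g$. By analyticity, $e_1-e_2$ has finitely many zeros in any half-line $[g_0,\infty)$. Take $g_0=g_1^*(c)$, where $c$ is a lower bound for $\mathcal C$.
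\end{proof}

This also shows that no bound on $|\mathcal C|$ in Theorem~\ref{thm:two}(c) can hold for all priors. Given any finite set of costs, take the rules from Theorem~\ref{thm:finite}. Use the two admitted populations as new priors, which are distinct, and admit everyone. Equal opportunity then holds on the whole set.

\subsection{Threshold rules allow at most three costs}

\begin{theorem}\label{thm:three}
Fix distinct Gaussian priors and any $\gamma$. Over all pairs of threshold rules, the maximum number of costs at which IGM holds is $3$ if $0<\Delta<1$, and is $1$ otherwise.
\end{theorem}
\begin{proof}
Let $\ell=\log r$, with $r$ as in Lemma~\ref{lem:turn}. By that lemma, the number of costs is at most the number of zeros of
\[
\ell'(t)=H(\beta_1-t)-H(\beta_2-t)+(p_2-p_1)t+b_1-b_2 .
\]
If $\beta_1=\beta_2$, this is a non-zero affine function and has at most one zero. Suppose that $\beta_1\ne\beta_2$. By Claim~\ref{clm:H}, $\ell'''$ has exactly one zero, so $\ell'$ has at most three by Rolle's theorem. Moreover,
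\[
\ell''(t)=H'(\beta_2-t)-H'(\beta_1-t)+p_2-p_1,\qquad 0<|H'(\beta_2-t)-H'(\beta_1-t)|<1 .
\]
If $\Delta=0$ or $\Delta\ge1$, then $\ell''$ never vanishes and $\ell'$ has at most one zero. This proves the upper bounds.

One cost is always attainable \cite[Lemma~3]{KRZ}. It remains to attain three when $0<\Delta<1$. Number the groups so that $a_1<a_2<a_1+1$. By \eqref{eq:closed}, $e_i(g;\beta)>\bar e_i(g)$, and
\[
\frac{e_i(g;\beta)}{\tau g}\to\frac1{a_i}\quad(g\to+\infty),\qquad\frac{e_i(g;\beta)}{\tau g}\to\frac1{a_i+1}\quad(g\to-\infty).
\]
So for any thresholds, $e_1-e_2$ is negative near $-\infty$ and positive near $+\infty$.

Since $a_1<a_2$, there is a grade $g'$ with $\bar e_1(g')<\bar e_2(g')$. Choose $\beta_1$ so low that $e_1(g';\beta_1)<\bar e_2(g')$. Since $a_2<a_1+1$, there is a grade $g''<g'$ with $e_1(g'';\beta_1)>\bar e_2(g'')$. Choose $\beta_2$ so low that $e_2(g'';\beta_2)<e_1(g'';\beta_1)$. Then $e_1-e_2$ has the signs $-,+,-,+$ at $-\infty,g'',g',+\infty$, and so it has three zeros.
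\end{proof}

\subsection{Non-monotone rules}

Monotonicity played no role in Theorem~\ref{thm:two}. For IGM, it matters exactly when the prior precisions differ by less than the precision of the exam.

\begin{theorem}\label{thm:nonmono}
Fix distinct Gaussian priors and any $\gamma$. If $\Delta<1$, some rules achieve sIGM, and hence IGM at every cost. If $\Delta\ge1$, no rules achieve IGM on an infinite bounded set of costs.
\end{theorem}
\begin{proof}
The rule $A(s)=\exp(-(s-m)^2/(2v))$ gives $x(t)\propto\exp(-(t-m)^2/(2(1+v)))$. So we can arrange that $x_i(t)\propto\exp(-q_it^2/2-b_it)$, for any $q_i\in(0,1)$. If $\Delta<1$, choose the $q_i$ so that $p_1+q_1=p_2+q_2$. Then $x_1P_1$ and $x_2P_2$ are proportional.

Now let $p_2-p_1\ge1$. By Lemma~\ref{lem:accum}, it suffices to exclude sIGM. Since $x_2\le1$, sIGM would give $x_1(t)\le Ke^{-t^2/2+bt}$ for all $t$, with $b=b_2-b_1$ and a constant $K$. By \eqref{eq:x}, this says that
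\[
\int A_1(s)\phi(s)e^{(s-b)t}\,ds\le K\qquad\text{for all }t .
\]
Letting $t\to\pm\infty$ shows that $A_1=0$ almost everywhere, a contradiction.
\end{proof}

\section{Conclusion}

With Gaussian priors and informative grades, a college that chooses its grading policy can give equal opportunity with respect to any one employer, and never with respect to two employers with different costs. With monotone rules, it can make any finite set of employers group blind, but it cannot do so for infinitely many costs in a bounded range.

We have not classified the infinite sets of costs, unbounded below, on which monotone rules can give IGM. For $k\ge3$ groups and $\gamma^2<k-1$, we have not determined exactly which priors permit equal opportunity. It would also be interesting to know how closely each goal can be approximated when a fixed fraction of each group must be admitted.

\appendix

\section{Omitted proofs}

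\subsection{Proof of Claim~\ref{clm:H}}\label{app:H}

Differentiating $H'=H^2-zH$ three times gives
\begin{align}
H''&=(2H-z)H'-H,\label{eq:H2}\\
H'''&=(2H-z)H''+2H'(H'-1),\notag\\
H''''&=(2H-z)H'''+3(2H'-1)H''.\notag
\end{align}
Let $\eta(z)=(1-\Phi(z))^2e^{z^2/2}$, so that $\eta'/\eta=z-2H$. Then
\[
(\eta H''')'=3\eta\,(2H'-1)H''.
\]
Let $z_0$ be the point where $H'=1/2$. The function $\eta H'''$ is strictly decreasing on $(-\infty,z_0]$ and strictly increasing on $[z_0,\infty)$. It tends to $0$ at $+\infty$, because $\eta$ has Gaussian decay there and $H'''$ is a polynomial in $z$ and $H$. So it is negative on $[z_0,\infty)$.

It is not negative everywhere. Otherwise $H''$ would be positive and decreasing, and $H'$ would tend to $-\infty$ at $-\infty$. Hence there is a point $z_1$ with $H'''>0$ to its left and $H'''<0$ to its right.

By symmetry, we may assume that $d>0$. The function $H''(z+d)-H''(z)$ is positive for $z\le z_1-d$, negative for $z\ge z_1$, and strictly decreasing in between. So it has exactly one zero. \qed

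\subsection{Proof of Claim~\ref{clm:zeros}}\label{app:zeros}

The zeros are simple because $\Phi'=\phi$ never vanishes. Let $L(z)=\int_0^\infty e^{-zs-s^2/2}\,ds$. The identities
\[
1-\Phi(z)=\phi(z)L(z),\qquad\Phi(z)=\phi(z)L(-z)
\]
hold on $\reals$, and hence on $\mathbb C$. For $a\ge0$,
\[
\Re L(a+iy)=\frac12\int_\reals e^{-a|s|}e^{-s^2/2}e^{-iys}\,ds>0 .
\]
Indeed, as a function of $y$, this is a positive multiple of a Gaussian density if $a=0$, and of the convolution of a Gaussian and a Cauchy density if $a>0$.

It follows that $\Phi$ has no zeros with $\Re z\le0$, as is known \cite{Strand}. It also follows that $1-\Phi$ has no zeros with $\Re z\ge0$, and that there
\[
\frac{\partial}{\partial a}\log|1-\Phi(a+iy)|=-\Re\frac1{L(a+iy)}<0 .
\]
So for each $y$, the equation $1-\Phi(a+iy)=1$ has at most one solution $a$. \qed

\subsection{Proof of Lemma~\ref{lem:turn}}\label{app:turn}

We may assume that $\reals$ is cut into exactly $n+1$ consecutive closed intervals $B_0,\dots,B_n$, on each of which $r$ is strictly monotone. Let $r_l$ equal $r$ on $B_l$, extended continuously by constants outside $B_l$. Then $r-\sum_lr_l$ is constant. Put $Q(dt)=x_2(t)e^{-\tau t^2/2}P_2(dt)$ and
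\[
R_l(y)=\frac{\int r_l(t)e^{yt}\,Q(dt)}{\int e^{yt}\,Q(dt)} .
\]
These functions are analytic on $\reals$, since $0<r_l\le r+\text{const}$. At $y=\tau g$, the sum $\sum_lR_l(y)$ differs from $Z_1(g)/Z_2(g)$ by a constant. So $e_1(g)=e_2(g)$ exactly when $\sum_lR_l'(\tau g)=0$.

We claim that for each $m\le n$, the Wronskian $W(R_0',\dots,R_m')=W(1,R_0,\dots,R_m)$ never vanishes. Suppose it vanishes at $y$. Then some non-trivial combination $c+\sum_{l\le m}c_lR_l$ has a zero of order at least $m+2$ at $y$. Writing $f=c+\sum_{l\le m}c_lr_l$, we obtain
\[
\int t^jf(t)e^{yt}\,Q(dt)=0\qquad(j=0,\dots,m+1).
\]
The function $f$ is continuous and not identically zero. It is monotone on each of the $m+1$ intervals $B_0,\dots,B_{m-1}$ and $B_m\cup\dots\cup B_n$, so it changes sign at most $m+1$ times. Hence there is a non-zero polynomial $\pi$ of degree at most $m+1$ with $\pi f\ge0$. Since $Q$ has a positive density, $\int\pi fe^{yt}\,dQ>0$. This is a contradiction.

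It remains to apply P\'olya's criterion: if $W(F_0,\dots,F_m)$ never vanishes for any $m\le n$, then every non-trivial combination $F$ of $F_0,\dots,F_n$ has at most $n$ zeros. We recall the induction. If $F$ is a multiple of $F_0$, it has no zeros. Otherwise, $(F/F_0)'$ is a non-trivial combination of the $n$ functions $(F_l/F_0)'$, $l\geq1$. These satisfy the same hypothesis, because
\[
W(F_0,\dots,F_m)=F_0^{m+1}\,W\big((F_1/F_0)',\dots,(F_m/F_0)'\big).
\]
So $(F/F_0)'$ has at most $n-1$ zeros, and $F$ has at most $n$ by Rolle's theorem. Taking $F_l=R_l'$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:thrEO}}\label{app:thrEO}

The case $\gamma=1$ is Lemma~\ref{lem:noisy}, so let $\gamma\ne1$. Write $g_i=g_i^*(C)$. Equal opportunity says that $\Phi(t-\beta_i)\Phi((t-g_i)/\gamma)$ does not depend on $i$. By \eqref{eq:tail}, as $t\to+\infty$, one minus this product is asymptotic to $1-\Phi((t-g_i)/\gamma)$ if $\gamma>1$, and to $1-\Phi(t-\beta_i)$ if $\gamma<1$. So $g_1=g_2$ in the first case, and $\beta_1=\beta_2$ in the second. By Claim~\ref{clm:same}, equal opportunity therefore holds exactly when there is a common threshold $\beta$ and IGM holds. If $\sigma_1=\sigma_2$, this is impossible by Theorem~\ref{thm:both} and Claim~\ref{clm:ordered}.

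Suppose that $a_1<a_2$. For $\rho\in(0,1)$ and $w\in\reals$, let $z=z(\rho,w)$ solve
\begin{equation}\label{eq:z}
z-(1-\rho^2)H(z)=\rho w .
\end{equation}
The left side has derivative $\kappa=1-(1-\rho^2)H'(z)\in(\rho^2,1)$ in $z$, so the solution exists, is unique and is smooth. Put $\Lambda(\rho,w)=\rho H(z(\rho,w))$.

Let $\rho_i=a_i/\omega_i$, so that $1-\rho_i^2=1/(a_i+1)$ and $\rho_1<\rho_2$. Let $z_i=(a_i\beta-\theta_i(g_i))/\omega_i$. By \eqref{eq:closed}, $a_iC=\theta_i(g_i)+\rho_iH(z_i)$. Eliminating $\theta_i(g_i)$ shows that $z_i=z(\rho_i,w)$ with $w=\beta-C$. Hence $\tau g_i=a_iC-b_i-\Lambda(\rho_i,w)$, and $g_1=g_2$ if and only if
\[
C=t_0-d(w),\qquad\text{where}\quad d(w)=\frac{\Lambda(\rho_1,w)-\Lambda(\rho_2,w)}{a_2-a_1}.
\]
The college can choose $w$ freely through $\beta$, so it remains to find the range of $d$.

Differentiating \eqref{eq:z} in $\rho$ gives $\rho\kappa\,\partial_\rho z=\rho w-2\rho^2H=z-(1+\rho^2)H$. With \eqref{eq:H2}, this yields
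\[
\partial_\rho\Lambda=H+\rho H'\,\partial_\rho z=\frac{H-(2H-z)H'}{\kappa}=-\frac{H''(z)}{\kappa}<0 .
\]
So $d>0$. As $w\to-\infty$, we have $z\to-\infty$ and $\Lambda\to0$. As $w\to+\infty$, we have $z\to+\infty$, and \eqref{eq:z} gives $\Lambda-w=(H(z)-z)/\rho\to0$. Thus $d$ is continuous, positive, and tends to $0$ at both ends. Its range is $(0,\delta]$, where
\begin{equation}\label{eq:delta}
\delta=\max_{w\in\reals}\frac{\Lambda(\rho_1,w)-\Lambda(\rho_2,w)}{a_2-a_1}.
\end{equation}
The achievable costs are therefore exactly those in $[t_0-\delta,t_0)$. \qed

\end{document}
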